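\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\coh}{coh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\makeatletter
\let\c@equation\c@theorem
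\makeatother
\renewcommand{\theequation}{\thetheorem}

\begin{document}
\title{Noetherian graded algebras over $\overline{\FF}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a left and right noetherian connected graded algebra over the algebraic closure of a finite field. We show that the Hilbert schemes of $A$-modules with bounded Hilbert function are projective. When $A$ is generated in degree $1$, we show that it maps onto the twisted homogeneous coordinate ring of its point scheme in large degree. In particular, the birationally commutative domains among these algebras are, in every dimension, twisted homogeneous coordinate rings in large degree. All three statements are false over $\CC$. We show that the last two do hold in characteristic zero for an algebra which has a noetherian reduction modulo a single prime.
\end{abstract}
\tableofcontents

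\section{Introduction}

Let $A$ be a noetherian connected graded domain. We call $A$ \emph{birationally commutative} if its graded quotient ring has the form $K[t^{\pm1};\sigma]$ with $K$ a field. The basic examples are the twisted homogeneous coordinate rings $B(X,\cL,\sigma)$ of Artin and Van den Bergh \cite{AV}, which are built from a projective variety $X$, an automorphism $\sigma$ and an invertible sheaf $\cL$.

Classifying birationally commutative algebras is hard because there are many other examples. Idealisers appear already for curves \cite{AS}, and the classification of surfaces \cite{RSt,Si2} also requires the na\"ive blowups of \cite{Rog1,KRS}. Rogalski and Sierra \cite{RSi} found further examples in which $\sigma$ is not an automorphism of any projective model of $K$. We know of no published classification in higher dimension.

The main general results assume that $A$ is \emph{strongly noetherian}, which means that $A\otimes C$ is noetherian for every commutative noetherian algebra $C$. To state them we need a definition.

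\begin{definition}
Let $F$ be a finitely generated graded right $A$-module and let $h\colon\ZZ\to\NN$. The \emph{Hilbert functor} $\Hilb_F(h)$ sends a commutative algebra $C$ to the set of graded factor modules $M$ of $F\otimes C$ such that each $M_n$ is locally free over $C$ of rank $h(n)$. If $A$ is generated in degree $1$, $F=A$ and $h(n)=1$ for $n\geq0$, then these $M$ are the \emph{point modules}, and a scheme representing the functor is called the \emph{point scheme} of $A$.
\end{definition}

\begin{theorem}[{\cite[Theorem E4.3]{AZ2}, \cite[Theorem 1.1]{RZ}}]\label{known}
Let $A$ be a strongly noetherian connected graded algebra over an algebraically closed field. Then each $\Hilb_F(h)$ is represented by a projective scheme. If $A$ is generated in degree $1$, then it maps onto a twisted homogeneous coordinate ring of its point scheme in large degree.
\end{theorem}

Na\"ive blowups over $\CC$ show that the word ``strongly'' cannot be removed. Their noetherianity, like that of idealisers, is governed by dynamics: see \cite{Rog2,Si1} for idealisers in twisted homogeneous coordinate rings and \cite{Rey} for idealisers in skew group rings. In each case the criterion calls for a point with an infinite orbit. An automorphism of a variety over $\overline{\FF}_p$ has no such point, so these particular constructions break down over that field. This says nothing about a general noetherian algebra, which does not come with a variety, and whose associated dynamics may be only birational.

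The aim of this paper is to show that over $\overline{\FF}_p$ no other construction can take their place. Our main results are as follows. Throughout, noetherian means left and right noetherian.

\begin{theorem}[Theorem \ref{hilb}]\label{T1}
Let $A$ be a noetherian connected graded algebra over $\overline{\FF}_p$. For every finitely generated graded module $F$ and every bounded function $h$, the functor $\Hilb_F(h)$ is represented by a projective scheme.
\end{theorem}

\begin{theorem}[Theorem \ref{canonical}]\label{T2}
Suppose in addition that $A$ is generated in degree $1$. Then its point scheme $X$ carries an automorphism $\sigma$ and a $\sigma$-ample invertible sheaf $\cL$, and the canonical map $A\to B(X,\cL,\sigma)$ is surjective in large degree.
\end{theorem}

\begin{theorem}[Theorem \ref{class}]\label{T3}
Let $A$ be a noetherian birationally commutative domain over $\overline{\FF}_p$ which is generated in degree $1$. Then $X$ is integral and $A$ is equal to $B(X,\cL,\sigma)$ in large degree. In particular, $A$ is strongly noetherian.
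\end{theorem}

Theorem \ref{T3} is a classification in all dimensions. It assumes nothing about the growth of $A$, the field $K$ or the birational map $\sigma$. The algebras it covers need not satisfy a polynomial identity (Example \ref{nonPI}). We do not settle whether \emph{every} noetherian connected graded algebra over $\overline{\FF}_p$ is strongly noetherian, and we do not classify birationally commutative algebras with generators in higher degree.

The key step is a persistence theorem in the spirit of Gotzmann's (Theorem \ref{persist}): a periodic bound on a Hilbert function which holds for long enough holds forever. To prove it we take a limit of counterexamples, dualise, and specialise along a valuation to $\overline{\FF}_p$. There the left noetherian condition makes the module periodic, and the right noetherian condition makes its dual finitely presented. The passage from Theorem \ref{T1} to Theorem \ref{T2} follows the outline of Rogalski and Zhang \cite{RZ}, who also obtain ampleness from subexponential growth. As their theorem assumes strong noetherianity, we give a full proof, which periodic orbits make short.

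Section 2 collects background. In Section 3 we prove Theorem \ref{T1}, and in Section 4 we prove Theorems \ref{T2} and \ref{T3}. Section 5 contains an application to idealisers and two examples. In the final section we lift the results to other fields.

\section{Preliminaries}

All modules are $\ZZ$-graded, and $M(n)_j=M_{n+j}$. Let $A$ be a connected graded algebra over a field, generated by finitely many elements of degree at most $e$. For a field extension $\Omega$ we write $A_\Omega=A\otimes\Omega$. The \emph{socle} of a module is the set of elements killed by $A_{\geq1}$. A module $P$ is \emph{periodic} if its components are finite dimensional and $P\cong P(\pi)$ for some $\pi\geq1$.

If $N$ is a left module with finite dimensional components, then its graded dual $N^\vee$, with $N^\vee_j=(N_{-j})^*$, is a right module. We note that $N$ has zero socle if and only if
\begin{equation}\label{gen}
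N^\vee_j=\sum_{l=1}^{e}N^\vee_{j-l}A_l\qquad\text{for all } j.
\end{equation}
In that case $N^\vee_{\geq m}$ is generated in degrees less than $m+e$, for every $m$.

We shall need to extend a module from finitely many degrees in a universal way.

\begin{definition}
Let $O$ be a commutative ring, $\cA$ an $\NN$-graded $O$-algebra and $E$ a right $\cA$-module. For integers $m\leq m'$ define
\[
U_{m,m'}(E)=\Big(\bigoplus_{j=m}^{m'}E_j\otimes_O\cA\Big)\Big/\big\langle\, xa\otimes1-x\otimes a \;\big|\; x\in E_j,\ a\in\cA_l,\ m\leq j\leq j+l\leq m'\,\big\rangle .
\]
\end{definition}

This module depends only on the part of $E$ in degrees between $m$ and $m'$, and its formation commutes with base change in $O$. Multiplication gives a map $U_{m,m'}(E)\to E_{\geq m}$. The map is surjective if $E_{\geq m}$ is generated in degrees at most $m'$. It is an isomorphism if $E_{\geq m}$ has a presentation with both generators and relations in degrees at most $m'$, since each defining relation then already holds in $U_{m,m'}(E)$.

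We use the following theorem of Stephenson and Zhang.

\begin{theorem}[{\cite{SZ}}]\label{SZ}
A right noetherian connected graded algebra $A$ has subexponential growth: $\limsup(\dim A_n)^{1/n}\leq1$.
\end{theorem}

Now let $Y$ be a projective scheme over an algebraically closed field, let $\sigma\in\Aut Y$, and let $\cL$ be an invertible sheaf. Put $\cL_n=\cL\otimes\sigma^*\cL\otimes\dots\otimes(\sigma^{n-1})^*\cL$. The twisted homogeneous coordinate ring is
\[
B=B(Y,\cL,\sigma)=\bigoplus_{n\geq0}H^0(Y,\cL_n),\qquad ab=a\otimes(\sigma^n)^*b\quad\text{for } a\in B_n .
\]
A closed subscheme $Z$ is \emph{invariant} if $\sigma(Z)=Z$, and we then write $B(Z)$ for $B(Z,\cL|_Z,\sigma|_Z)$. We write $\qgr B$ for the category of finitely generated right modules modulo finite dimensional ones.

\begin{theorem}\label{TCR}
Suppose that some $\cL_m$ is ample, and that every eigenvalue of $\sigma^*$ on the space $N^1(Y)_{\mathbb R}$ of numerical classes of divisors is a root of unity. Then the following hold.
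\begin{enumerate}
\item \cite[Theorems 1.2 and 1.3]{Kee} The sheaf $\cL$ is $\sigma$-ample on both sides: for $\cF$ coherent, $i>0$ and $n\gg0$,
\[H^i(Y,\cF\otimes\cL_n)=0=H^i(Y,\cL_n\otimes(\sigma^n)^*\cF).\]
\item \cite[Theorems 1.3 and 1.4]{AV} The ring $B$ is noetherian, and the functor $\cF\mapsto\bigoplus_{n\geq0}H^0(Y,\cF\otimes\cL_n)$ is an equivalence $\coh Y\to\qgr B$.
\item \cite[Lemma 4.4]{AS} For each graded two-sided ideal $J$ of $B$ there is an invariant subscheme $Z$ with $J_n=H^0(Y,\cI_Z\otimes\cL_n)$ for $n\gg0$.
\item \cite[Proposition 4.13]{ASZ} The ring $B$ is strongly noetherian.
\end{enumerate}
\end{theorem}

By (1), the map $B\to B(Z)$ is surjective in large degree for every invariant $Z$. We also recall that a subalgebra of finite codimension in a noetherian graded algebra has the same category $\qgr$ \cite[Proposition 2.5]{AZ1}.

\section{Modules with bounded Hilbert function}

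\begin{notation}\label{Not}
From now on $\kk=\overline{\FF}_p$, and $A$ is a noetherian connected graded $\kk$-algebra generated in degrees at most $e$.
\end{notation}

These hypotheses are symmetric, so each result below has a version on the other side. We begin with the only step in this section that uses finite fields.

\begin{lemma}\label{periodic}
Assume Notation \ref{Not}. Let $E$ be a finitely generated left $A$-module with bounded Hilbert function. Then there are an integer $c$ and a periodic module $P$ with zero socle such that $E_{\geq c}\cong P_{\geq c}$.
\end{lemma}

\begin{proof}
As $A$ is noetherian and connected graded, both $A$ and $E$ are finitely presented. They are therefore obtained by base change from a finite subfield of $\kk$, and the algebra over that subfield is noetherian by faithful flatness. So for this proof we may take the ground field to be finite. The socle of $E$ is finite dimensional, so after truncating we may assume that it is zero.

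Let $\dim E_n\leq r$ for all $n$. For large $n$ the module $E(n)_{\geq0}$ is generated in degrees less than $e$. Hence
\[
E(n)_{\geq0}\cong F/J^{(n)},\qquad\text{where } F=\bigoplus_{i=0}^{e-1}A(-i)^r .
\]
Each $F_d$ is a finite set. By a diagonal argument there are an infinite set $S\subseteq\NN$ and a submodule $J\subseteq F$ such that, for each $d$, we have $J^{(n)}_d=J_d$ for all but finitely many $n\in S$. The components of $L=F/J$ have dimension at most $r$. Since $J$ is finitely generated, $J\subseteq J^{(n)}$ for all but finitely many $n\in S$. For these $n$, the submodule $J^{(n)}/J$ lies in the set
\[
\Sigma=\{K\subseteq L\mid L/K\text{ has zero socle}\}.
\]

We claim that $\Sigma$ is finite. Let $K,K'\in\Sigma$ with $K\not\subseteq K'$. Then $(K+K')/K'$ is a non-zero module with zero socle. Every non-zero homogeneous element of it has a non-zero multiple by some $A_l$ with $1\leq l\leq e$. So for every large $j$, the modules $K$ and $K'$ differ in one of the degrees $j,\dots,j+e-1$. Thus the members of any finite subset of $\Sigma$ are distinguished by their intersections with $L_j\oplus\dots\oplus L_{j+e-1}$ for a single $j$. This space has dimension at most $er$, so the number of its subspaces is bounded independently of $j$. The claim follows.

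Hence $J^{(c)}=J^{(c+\pi)}$ for some $c$ and some $\pi\geq1$. This gives an injection $E_{\geq c}\to E_{\geq c}(\pi)$ which is bijective in degrees at least $c$. The direct limit $P$ of
\[E_{\geq c}\to E_{\geq c}(\pi)\to E_{\geq c}(2\pi)\to\cdots\]
has the required properties.
\end{proof}

We now allow modules over arbitrary extension fields. The algebra $A_\Omega$ is not assumed to be noetherian.

\begin{proposition}\label{core}
Assume Notation \ref{Not}. Let $\Omega$ be an extension field of $\kk$, and let $N$ be a finitely generated left $A_\Omega$-module with bounded Hilbert function.
\begin{enumerate}
\item There is a periodic function $g\colon\ZZ\to\NN$ with $\dim_\Omega N_n=g(n)$ for $n\gg0$.
\item If $N$ has zero socle, then $\dim_\Omega N_n\leq g(n)$ for all $n$.
\item If $N$ has zero socle and $\Omega=\kk$, then $N$ is a submodule of a periodic module $P$ with $N_n=P_n$ for $n\gg0$.
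\end{enumerate}
\end{proposition}

\begin{proof}
As $\kk$ is algebraically closed, there is a valuation ring $O$ of $\Omega$ which contains $\kk$ and has residue field $\kk$ \cite[Lemma 5.19 and Theorem 5.21]{AM}. Let $\Lambda$ be the $A\otimes O$-submodule of $N$ generated by a finite set of homogeneous generators of $N$. Each $\Lambda_n$ is a finitely generated torsion-free $O$-module which spans $N_n$. So it is free of rank $\dim_\Omega N_n$. Thus $\overline\Lambda=\Lambda\otimes_O\kk$ is a finitely generated $A$-module with the same Hilbert function as $N$. Lemma \ref{periodic} gives $c$ and a periodic $P$ with zero socle such that $\overline\Lambda_{\geq c}\cong P_{\geq c}$. Then (1) holds with $g(n)=\dim P_n$.

We now prove (2). By \eqref{gen}, each right module $P^\vee_{\geq m}$ is finitely generated. It is then finitely presented, since $A$ is right noetherian. By periodicity there is a single $w\geq e$ such that, for every $m$, the module $P^\vee_{\geq m}$ has generators and relations in degrees at most $m+w$.

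Fix $n$, and choose $m\leq-n$ with $m+w\leq-c$. Let $\Lambda^\vee$ be the right $A\otimes O$-module with $\Lambda^\vee_j=\Hom_O(\Lambda_{-j},O)$, and put
\[U=U_{m,m+w}(\Lambda^\vee).\]
The components of $\Lambda$ are free, so $\Lambda^\vee\otimes_O\kk=\overline\Lambda{}^\vee$. This agrees with $P^\vee$ in degrees at most $-c$. Hence
\[
U\otimes_O\kk\cong U_{m,m+w}(P^\vee)\cong P^\vee_{\geq m}.
\]
By Nakayama's lemma, the finitely generated $O$-module $U_{-n}$ is generated by $g(n)$ elements. On the other hand $N$ has zero socle, so by \eqref{gen} the map
\[
\rho\colon U\otimes_O\Omega=U_{m,m+w}(N^\vee)\longrightarrow N^\vee_{\geq m}
\]
is surjective. Taking the component of degree $-n$ gives $\dim_\Omega N_n\leq g(n)$.

For (3) we have $O=\kk$ and $\Lambda=N$, so $\rho$ is a surjection $P^\vee_{\geq m}\to N^\vee_{\geq m}$. It is the identity on generators, and hence in all degrees from $m$ to $-c$. Extending it by the identity in degrees less than $m$ gives a surjective homomorphism $P^\vee\to N^\vee$. Its dual is the required embedding.
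\end{proof}

The next result turns this statement about single modules into a uniform one.

\begin{theorem}\label{persist}
Assume Notation \ref{Not}, and let $h\colon\ZZ\to\NN$ be periodic. There is an integer $s$ with the following property. Let $\Omega$ be any extension field of $\kk$, and let $M$ be a right $A_\Omega$-module generated in negative degrees. If $\dim_\Omega M_n\leq h(n)$ for $0\leq n<s$, then $\dim_\Omega M_n\leq h(n)$ for all $n\geq0$.
\end{theorem}

\begin{proof}
Suppose not. Then there are fields $\Omega_i$ and modules $M^{(i)}$, generated in negative degrees, for which the first $n_i\geq0$ with $\dim M^{(i)}_{n_i}>h(n_i)$ tends to infinity with $i$. Passing to factor modules, we may assume that $\dim M^{(i)}_{n_i}=h(n_i)+1$ and that $M^{(i)}$ is zero in higher degrees. Passing to a subsequence, we may assume that the function $h'(j)=h(n_i+j)$ does not depend on $i$.

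Choose a non-principal ultrafilter on the indices $i$. Let $\Omega$ be the ultraproduct of the fields $\Omega_i$, and let $M_j$ be the ultraproduct of the spaces $M^{(i)}_{n_i+j}$. Then $M=\bigoplus_{j\leq0}M_j$ is a right $A_\Omega$-module, with
\[
\dim_\Omega M_0=h'(0)+1,\qquad\dim_\Omega M_j\leq h'(j)\quad\text{for } j<0 .
\]
For fixed $j$ and large $i$, the degree $n_i+j$ is above the degrees of the generators of $M^{(i)}$. Since each $A_l$ is finite dimensional, it follows that $M_j=\sum_{l=1}^eM_{j-l}A_l$ for all $j$. By \eqref{gen}, the left module $M^\vee$ has zero socle.

Let $N$ be the submodule of $M^\vee$ generated by $M^\vee_0$. It is finitely generated with zero socle, and $\dim_\Omega N_n\leq h'(-n)$ for $n\geq1$. The periodic function $g$ of Proposition \ref{core} satisfies $g(n)\leq h'(-n)$ for large $n$, and so for all $n$. By Proposition \ref{core}(2),
\[h'(0)+1=\dim_\Omega N_0\leq g(0)\leq h'(0),\]
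which is a contradiction.
\end{proof}

\begin{theorem}[Theorem \ref{T1}]\label{hilb}
Assume Notation \ref{Not}. Let $F$ be a finitely generated right $A$-module and let $h\colon\ZZ\to\NN$ be bounded. Then $\Hilb_F(h)$ is represented by a projective scheme.
\end{theorem}

\begin{proof}
If the functor has no point over a field, then it is represented by the empty scheme. Otherwise $h$ is eventually periodic, by the right-handed version of Proposition \ref{core}(1). Shifting $F$, we may assume that $F$ is generated in negative degrees and that $h$ agrees with a periodic function on $\NN$. Let $s$ be given by Theorem \ref{persist} for this function.

The factor modules of $F/F_{>n}$ with rank $h(j)$ in each degree $j\leq n$ are parametrised by a closed subscheme $H_n$ of a product of Grassmannians, and $\Hilb_F(h)=\varprojlim H_n$. Let $\mathcal J_j\subseteq F_j\otimes\cO_{H_n}$ be the universal kernels, and put
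\begin{equation}\label{sheafU}
\cU_{n}=(F_{n+1}\otimes\cO_{H_n})\Big/\sum_{j\leq n}\mathcal J_jA_{n+1-j}.
\end{equation}
Then $H_{n+1}$ is the Grassmannian over $H_n$ of locally free quotients of $\cU_n$ of rank $h(n+1)$.

Let $n\geq s$, and consider a point of $H_n$ with values in a field $\Omega$. Let $M$ be the factor of $F\otimes\Omega$ by the submodule generated by the corresponding kernels. Then $\dim M_j=h(j)$ for $j\leq n$, and $M_{n+1}$ is the fibre of $\cU_n$ at this point. By Theorem \ref{persist}, this fibre has dimension at most $h(n+1)$.

So $\cU_n$ is locally generated by $h(n+1)$ elements. After any base change, a surjection from $\cU_n$ to a locally free sheaf of that rank is therefore an isomorphism. Hence $H_{n+1}\to H_n$ is a proper monomorphism, that is, a closed immersion. A descending chain of closed subschemes of $H_s$ stabilises. Thus $H_{n+1}\to H_n$ is an isomorphism for $n\gg0$, and $H_n$ then represents $\Hilb_F(h)$.
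\end{proof}

\section{Twisted homogeneous coordinate rings}

\subsection{The point scheme}\label{points}
Assume Notation \ref{Not}, with $A$ generated in degree $1$. Let $\Gamma_n\subseteq\PP(A_1^*)^{n}$ be the zero scheme of the kernel of $A_1^{\otimes n}\to A_n$. By \cite[Proposition 3.9]{ATV}, this is the scheme $H_n$ attached to point modules, and $H_{n+1}\to H_n$ is the map which forgets the last coordinate. By the proof of Theorem \ref{hilb}, it is an isomorphism for $n\gg0$. Applying this to $A^{\mathrm{op}}$, we see that forgetting the first coordinate is also an isomorphism for $n\gg0$.

So the point scheme is $X=\Gamma_n$ for any large $n$, and the two isomorphisms differ by an automorphism $\sigma$ of $X$. Let $q\colon X\to\PP(A_1^*)$ be the first coordinate and put $\cL=q^*\cO(1)$. The embedding of $X$ in $\PP(A_1^*)^n$ is $(q,q\sigma,\dots,q\sigma^{n-1})$. The relations of $A$ vanish on $X$, so we obtain the \emph{canonical map}
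\[\varphi\colon A\to B(X,\cL,\sigma).\]
By the Segre embedding, $\varphi(A_n)$ defines a closed immersion of $X$ for $n\gg0$. We isolate this situation.

\begin{definition}
A \emph{datum} consists of a projective scheme $Y$ over an algebraically closed field, an automorphism $\sigma$, an invertible sheaf $\cL$, and a subspace $V\subseteq H^0(Y,\cL)$ which generates $\cL$. We write $R$ for the subalgebra of $B=B(Y,\cL,\sigma)$ generated by $V$, and we require that $R_u$ defines a closed immersion of $Y$ for some $u\geq1$.
\end{definition}

A datum restricts to a datum on any invariant subscheme, which replaces $R$ by a factor ring. We may also pass to $(Y,\sigma^m,\cL_m,R_m)$, which replaces $R$ by its $m$th Veronese subring. Both operations preserve noetherianity.

\subsection{Ampleness}

\begin{lemma}\label{ample}
Given a datum, suppose that $R$ has subexponential growth. Then the hypotheses of Theorem \ref{TCR} hold, and
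\begin{equation}\label{finite}
B_{n+1}=VB_n=B_nV\qquad\text{for } n\gg0 .
\end{equation}
In particular, $B$ is a finitely generated $R$-module on each side.
\end{lemma}

\begin{proof}
The sheaf $H=\cL_u$ is very ample. Put $\tau=\sigma^u$. Fix an integral curve $Z\subseteq Y$ and let $d_j\geq1$ be the degree of $(\tau^j)^*H$ on $Z$. Choose an integer $c\geq1$ such that $H^{\otimes c}\otimes\tau^*H^{-1}$ is ample, so that $d_{j+1}\leq cd_j$. We show that $d_j$ grows subexponentially.

Put $j_0=0$. Given $j_0,\dots,j_i$, put $S_i=d_{j_0}+\dots+d_{j_i}$, and let $j_{i+1}$ be the least $j>j_i$ with $d_j>S_i$, if there is one. Then $d_{j_{i+1}}\leq cS_i$, so $S_{i+1}\leq(c+1)S_i$. If exactly $\nu(n)$ of the indices $j_i$ are at most $n$, it follows that
\[d_n\leq S_{\nu(n)-1}\leq(c+1)^{\nu(n)}d_0 .\]

For each $j$, choose $s_j,s_j'\in(\tau^j)^*R_u$ with no common zero on $Z$. On the normalisation of $Z$, the function $f_j=s_j/s_j'$ has degree $d_j$. A ratio of two multilinear polynomials in $f_{j_0},\dots,f_{j_i}$ has degree at most $S_i$, so it cannot equal $f_{j_{i+1}}$. By induction, the squarefree monomials in the $f_{j_i}$ are linearly independent. Those with all $j_i\leq n$, multiplied by $s_0'\otimes\dots\otimes s_n'$, are restrictions of elements of $R_{u(n+1)}$. Therefore
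\[2^{\nu(n)}\leq\dim R_{u(n+1)} .\]
So $\nu(n)=o(n)$, and $d_n$ grows subexponentially.

For any divisor class $D$ there is $b$ such that $bH+D$ and $bH-D$ are ample, and then $|(\tau^j)^*D\cdot Z|\leq bd_j$. Curves separate the points of $N^1(Y)_{\mathbb R}$, so every eigenvalue of $\tau^*$ has absolute value at most $1$. As $\tau^*$ is an automorphism of a lattice, Kronecker's theorem shows that its eigenvalues are roots of unity. The same then holds for $\sigma^*$.

Finally, let $\mathcal K$ be the kernel of $V\otimes\cO_Y\to\cL$. By Theorem \ref{TCR}(1), both $\mathcal K\otimes\sigma^*\cL_n$ and $\cL_n\otimes(\sigma^n)^*\mathcal K$ have vanishing $H^1$ for $n\gg0$. This gives \eqref{finite}.
\end{proof}

\subsection{Surjectivity}

\begin{proposition}\label{onto}
Given a datum over $\kk$, suppose that $R$ is noetherian. Then $R_n=B_n$ for $n\gg0$.
\end{proposition}

\begin{proof}
By Theorem \ref{SZ}, Lemma \ref{ample} applies to this datum and to all those obtained from it by the two operations above. Let $Z\subseteq Y$ be a closed subscheme which is invariant under some power of $\sigma$. Call $Z$ \emph{good} if there is $m$ such that $R_n\to H^0(Z,\cL_n|_Z)$ is surjective for all large multiples $n$ of $m$. This notion is unchanged on passing to a Veronese subring. If $Z$ is invariant and good, then \eqref{finite} for $Z$ shows that $R\to B(Z)$ is surjective in all large degrees. So we must show that $Y$ is good.

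We first note that every finite $Z$ is good. Indeed, an invertible matrix over $\kk$ has finite order, so $\sigma^m$ is the identity on $Z$ for some multiple $m$ of $u$. The image of the $m$th Veronese subring of $R$ is then the ordinary homogeneous coordinate ring of $Z$ for the embedding given by $R_m$. This agrees with the section ring in large degree.

By noetherian induction, we may assume that every proper closed subscheme of $Y$ which is invariant under a power of $\sigma$ is good. Passing to a Veronese subring, we may also assume that $\sigma$ preserves each irreducible component of $Y$.

Suppose first that $Y$ is integral. Ratios of elements of $R_u$ generate the function field of $Y$, so the noetherian domains $R$ and $B$ have the same graded quotient ring. As $B$ is finite over $R$ on each side, there are non-zero homogeneous $a,a'\in R$ with $aB\subseteq R$ and $Ba'\subseteq R$. Then $J=Ba'aB$ is a non-zero ideal of $B$ which lies in $R$. By Theorem \ref{TCR}(3), it agrees in large degree with the kernel of $B\to B(Z)$ for some proper invariant $Z$. As $Z$ is good, $B_n=R_n+J_n=R_n$ for $n\gg0$.

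Now suppose that $Y$ is not integral. Its reduced components $Y_1,\dots,Y_r$ are then proper subschemes, so they are good. Assume, for a contradiction, that the finitely generated right $R$-module $C=B/R$ is infinite dimensional. We use the following observation. If $C'$ has finite codimension in a right $R$-module $C''$ and $\mathfrak a$ is a graded ideal of $R$, then $C'\mathfrak a$ has finite codimension in $C''\mathfrak a$. This holds because $\mathfrak a$ is finitely generated as a left ideal.

Let $\mathfrak p_i$ be the kernel of $R\to B(Y_i)$. Some power of $\mathfrak p_1\cdots\mathfrak p_r$ is zero. By the observation, $C/C\mathfrak p_i$ is therefore infinite dimensional for some $i$. The ring $R/\mathfrak p_i$ has finite codimension in $B(Y_i)$, so $C/C\mathfrak p_i$ corresponds to a non-zero coherent sheaf on $Y_i$. Choose a closed point $y$ in its support. As $Y$, $\sigma$ and $y$ are defined over a finite field, the orbit $W$ of $y$ is finite. Let $\mathfrak b$ be the kernel of $R\to B(W)$, where $W$ has its reduced structure.

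The sheaf surjects onto $\cO_y$. So some truncation of $C$ has an infinite dimensional image in $\bigoplus_nH^0(\cO_y\otimes\cL_n)$, and this module is killed by $\mathfrak b$. By the observation again,
\begin{equation}\label{infinite}
C/C\mathfrak b=B/(R+B\mathfrak b)\quad\text{is infinite dimensional.}
\end{equation}

The bimodule $B/B\mathfrak b$ is finitely generated on the right over $R/\mathfrak b\subseteq B(W)$, so it has bounded Hilbert function. Let $J\subseteq B\mathfrak b$ be its left annihilator in $B$. Acting on a finite set of right generators embeds $B/J$ in a finite direct sum of shifts of $B/B\mathfrak b$. So $B/J$ has bounded Hilbert function too. By Theorem \ref{TCR}(3), $B/J$ equals $B(Z)$ in large degree for some invariant $Z$. By Theorem \ref{TCR}(1), $\dim B(Z)_n$ eventually exceeds or equals the length of any given finite subscheme of $Z$. Hence $Z$ is finite, and so good. Thus $B_n=R_n+J_n$ for $n\gg0$, which contradicts \eqref{infinite}.
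\end{proof}

\begin{theorem}[Theorem \ref{T2}]\label{canonical}
Assume Notation \ref{Not}, with $A$ generated in degree $1$. Then $\cL$ is $\sigma$-ample and $\varphi\colon A\to B(X,\cL,\sigma)$ is surjective in large degree.
\end{theorem}

\begin{proof}
By Section \ref{points}, $(X,\sigma,\cL,\varphi(A_1))$ is a datum, and $R=\varphi(A)$ is noetherian. Apply Theorem \ref{SZ}, Lemma \ref{ample} and Proposition \ref{onto}.
\end{proof}

\begin{theorem}[Theorem \ref{T3}]\label{class}
Assume Notation \ref{Not}, and suppose that $A$ is a birationally commutative domain generated in degree $1$. Then $X$ is integral, and $\varphi$ is injective with finite dimensional cokernel. Moreover $A$ is strongly noetherian and $\qgr A\simeq\coh X$.
\end{theorem}

\begin{proof}
Let $K$ be the degree zero part of the graded quotient ring of $A$, so that $A\subseteq\bigoplus_{n\geq0}Kt^n$. This direct sum is a point module over $A_K$, with $A$ acting by right multiplication and $K$ by left multiplication. It defines a $K$-point $\xi$ of $X$. An element $a\in A_n$ acts on the generator $1$ by the value of $\varphi(a)$ at $\xi$. Since $1\cdot a=a$, the map $\varphi$ is injective. Its cokernel is finite dimensional by Theorem \ref{canonical}.

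Write $B=B(X,\cL,\sigma)$, and choose $n$ with $B_{\geq n}\subseteq A$. If $X$ were not integral, there would be non-zero ideal sheaves $\cI,\cI'$, invariant under a power of $\sigma$, with $\cI\cI'=0$. In large divisible degree these would give non-zero elements of $A$ with product zero. So $X$ is integral. Also $\qgr A\simeq\qgr B\simeq\coh X$.

Finally, let $C$ be a commutative noetherian algebra and let $J$ be a right ideal of $A\otimes C$. By Theorem \ref{TCR}(4), $JB$ and $JB_{\geq n}$ are finitely generated over $B\otimes C$. Hence $JB_{\geq n}$ is finitely generated over $A\otimes C$, and $JB/JB_{\geq n}$ is finitely generated over $C$. As $JB_{\geq n}\subseteq J\subseteq JB$, the right ideal $J$ is finitely generated. The same argument applies on the left.
\end{proof}

\section{Idealisers and examples}

Recall that the idealiser of a right ideal $I$ in a ring $A$ is $\mathbb I_A(I)=\{a\in A\mid aI\subseteq I\}$. The noetherian idealisers of \cite{Rog2,Si1} are formed at subschemes of infinite order, and $\mathbb I_A(I)/I$ is then finite dimensional. Section 3 rules this out over $\kk$ without reference to any geometry.

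\begin{proposition}
Assume Notation \ref{Not}, with $A$ a domain. Let $I$ be a non-zero graded right ideal such that $A/I$ has an infinite dimensional factor module with bounded Hilbert function. If $\mathbb I_A(I)$ is right noetherian, then $\mathbb I_A(I)/I$ is infinite dimensional.
\end{proposition}

\begin{proof}
Let $E$ be the given factor module. Factoring out its largest finite dimensional submodule, we may assume that $E$ has zero socle. The image $v\in E_0$ of $1$ is non-zero and $vI=0$. By the right-handed version of Proposition \ref{core}(3), $E$ lies in a module $P\cong P(\pi)$ and equals it in large degree. The periodicity isomorphism carries $v$ to non-zero elements of $P_{\pi},P_{2\pi},\dots$ which are killed by $I$. So $E'=\{x\in E\mid xI=0\}$ is infinite dimensional.

Put $R=\mathbb I_A(I)$. For $0\neq y\in I$ we have $A\cong yA\subseteq R$ as right $R$-modules. So $E$ is a noetherian $R$-module, and $E'$ is finitely generated over $R/I$. Hence $R/I$ is infinite dimensional.
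\end{proof}

The hypothesis on $A/I$ holds for every right ideal of infinite codimension in an algebra covered by Theorem \ref{class}, since a non-zero coherent sheaf surjects onto the structure sheaf of a point.

Although every closed point of $X$ is periodic, $\sigma$ itself may have infinite order.

\begin{example}\label{nonPI}
Let $E$ be an elliptic curve over $\kk$, let $X=E\times E$ and let $\sigma(x,y)=(x+y,y)$. Then $\sigma^*$ is unipotent on $N^1(X)_{\mathbb R}$. For $\cL$ very ample, $B(X,\cL,\sigma)$ is a noetherian domain, and by \eqref{finite} some Veronese subring of it is generated in degree $1$. As $\sigma$ has infinite order, this subring satisfies no polynomial identity.
\end{example}

The next example shows that the hypothesis on the ground field is needed.

\begin{example}\label{naive}
Let $Y$ be a complex projective variety of dimension at least $2$, and let $\sigma\in\Aut Y$. Let $y$ be a point whose orbit is critically dense, meaning that it is infinite and meets each proper closed subset in a finite set. For a sufficiently ample and $\sigma$-ample $\cL$, the na\"ive blowup $R(Y,y,\cL,\sigma)$ is a noetherian birationally commutative domain generated in degree $1$. It is not strongly noetherian, and it has no projective point scheme \cite[Theorem 1.1]{KRS}. The first examples of this kind are due to Rogalski \cite{Rog1}, and their point modules are studied further in \cite{NS}.
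\end{example}

\section{More general fields}

To close, we show that one noetherian reduction modulo $p$ is enough to carry the results of Section 4 to other fields. Let $O$ be a discrete valuation ring whose residue field is contained in $\kk$, and let $\mathbb K$ be an algebraically closed field containing $O$. For instance, we may take $O=\ZZ_{(p)}$ and $\mathbb K=\CC$.

\begin{theorem}\label{lift}
Let $\cA$ be a graded $O$-algebra with $\cA_0=O$ which is generated by finitely many elements of degree $1$. Suppose that $\cA\otimes_O\kk$ is noetherian, and put $A=\cA\otimes_O\mathbb K$. Then $A$ has a projective point scheme $X$, with an automorphism $\sigma$ and a $\sigma$-ample invertible sheaf $\cL$, and $A\to B(X,\cL,\sigma)$ is surjective in large degree. If $A$ is a birationally commutative domain, then it is equal to $B(X,\cL,\sigma)$ in large degree.
\end{theorem}

\begin{proof}
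Form the schemes $\Gamma_n$ and the sheaves $\cU_n$ of \eqref{sheafU} over $O$. Both commute with base change. The locus in $\Gamma_n$ where the fibre of $\cU_n$ has dimension at least $2$ is closed. For large $n$ it misses the special fibre, by Theorem \ref{persist} applied to $\cA\otimes_O\kk$. As $\Gamma_n$ is proper over $O$, this locus is empty. So forgetting the last coordinate is a closed immersion for $n\gg0$, and hence an isomorphism for $n\gg0$. The same holds for the first coordinate. As in Section \ref{points}, we obtain a projective $O$-scheme with an automorphism $\sigma$ and an invertible sheaf $\cL$. Its base change $X$ to $\mathbb K$ is the point scheme of $A$.

Let $Y$ be the scheme-theoretic closure of the generic fibre. It is invariant under $\sigma$ and flat over $O$, and $Y_{\mathbb K}=X$. The scheme $Y_\kk$ carries a datum whose algebra $R$ is a factor ring of $\cA\otimes_O\kk$. By Proposition \ref{onto}, the composite
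\[
\cA_n\otimes_O\kk\longrightarrow H^0(Y,\cL_n)\otimes_O\kk\longrightarrow H^0(Y_\kk,\cL_n)
\]
is surjective for $n\gg0$. The second map is injective by flatness, so the first is surjective. By Nakayama's lemma, $\cA_n\to H^0(Y,\cL_n)$ is surjective, and therefore so is $A_n\to H^0(X,\cL_n)$.

We have $\dim_{\mathbb K}A_n\leq\dim_\kk\cA_n\otimes_O\kk$. So $A$ has subexponential growth by Theorem \ref{SZ}, and $\cL$ is $\sigma$-ample by Lemma \ref{ample}. If $A$ is birationally commutative, then the canonical map is injective by the first paragraph of the proof of Theorem \ref{class}.
\end{proof}

In particular, although the algebras of Example \ref{naive} are noetherian, none of them has a model $\cA$ as above with a noetherian reduction, for any prime $p$.

\end{document}
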